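\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[He's Sobolev inequality under quadratic Ricci decay]{A short proof of He's Sobolev inequality\\ under quadratic Ricci decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~He proved that, on a complete manifold with quadratically decaying Ricci curvature, volume comparison and relatively connected ends, the $L^2$ Sobolev and $L^p$ Hardy inequalities imply the $L^p$ Sobolev inequality, including $p=1$. We give a one-page proof from Bishop's Jacobian bound and Liouville's theorem. It uses no heat kernel, covering or partition of unity, and it needs neither volume comparison nor connectedness of the ends. A second short argument shows that if volume comparison is kept, the Hardy and connectedness hypotheses can both be dropped.
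\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a complete, connected, noncompact Riemannian manifold without boundary. Fix $o\in M$ and put $r(x)=d(o,x)$. We write $|F|$ for the volume of a set $F$, and $V(x,t)=|B(x,t)|$. Let $n>2$ be a real number, not assumed to equal $\dim M$. For $1\le p<n$, the Sobolev and Hardy inequalities are
\begin{align}
\|f\|_{np/(n-p)}&\le C\|\nabla f\|_p, && f\in C_c^\infty(M),\tag{$\mathrm S_n^p$}\\
\|f/r\|_p&\le C\|\nabla f\|_p, && f\in C_c^\infty(M).\tag{$\mathrm H_p$}
\end{align}
It is classical that $(\mathrm S_n^1)$ is equivalent to the isoperimetric inequality $|\Omega|^{(n-1)/n}\le C|\partial\Omega|$ and that it implies every $(\mathrm S_n^p)$. Coulhon asked when one can go back from $(\mathrm S_n^2)$ to $(\mathrm S_n^1)$; see \cite{He}. The geometric conditions considered here are
\begin{align}
\Ric&\ge-\kappa^2r^{-2} &&\text{on } M\setminus\{o\},\text{ for some }\kappa\ge0,\tag{QD}\\
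V(o,R)&\le C\,V(x,R/2) &&\text{for } R\ge1,\ x\in\partial B(o,R),\tag{VC}
\end{align}
and Carron's condition (RCE) of relative connectedness to an end \cite[Definition 2.3]{Ca17}, which we shall never use.

\begin{known}[He {\cite[Theorem 1.2]{He}}]
Let $n>2$. Suppose that $\Ric\ge-\kappa^2(1+r)^{-2}$ and that {\rm(VC)} and {\rm(RCE)} hold. Then, for each $1\le p<n$, the inequalities $(\mathrm S_n^2)$ and $(\mathrm H_p)$ imply $(\mathrm S_n^p)$.
\end{known}

\subsection*{Previous work}
The implication $(\mathrm S_n^2)\Rightarrow(\mathrm S_n^1)$ holds when $\Ric\ge0$ (Varopoulos \cite{Va}), and more generally under doubling and the $L^1$ Poincar\'e inequality (Coulhon and Saloff-Coste \cite{CS}). It fails in general (Coulhon and Ledoux \cite{CL}).

To our knowledge, the proof in \cite{He} is the only one that has been given for the theorem above. It starts from Carron's theorem \cite[Theorem 2.4]{Ca17}, which rests on \cite{GS,Mi} and yields doubling and Gaussian heat kernel bounds. It then uses a Li--Yau gradient estimate for the heat kernel, ultracontractivity, and a level-dependent covering by remote balls with a partition of unity. Duality, interpolation and the weak-to-strong theorem of \cite{BCLS} finish the argument.

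Related weighted Sobolev inequalities were proved by Minerbe \cite{Mi} and Hein \cite{Hein} by patching local inequalities, using connectedness properties of annuli. He also derives $(\mathrm S_n^1)$ with the Hardy hypothesis replaced by bounded geometry and reverse doubling of order greater than one, still assuming (VC) and (RCE) \cite[Corollary 4.5]{He}.

\subsection*{What is new}
Our main contribution is a direct proof of the following statement, which contains He's theorem.

\begin{theorem}\label{main}
Assume {\rm(QD)} and $(\mathrm S_n^2)$. Then $n=\dim M$, and for every $1\le p<n$,
\[
\|f\|_{np/(n-p)}\le C\bigl(\|\nabla f\|_p+\|f/r\|_p\bigr),\qquad f\in C_c^\infty(M),
\]
where $C$ depends only on $n$, $p$, $\kappa$ and the constant in $(\mathrm S_n^2)$. In particular, $(\mathrm H_p)$ implies $(\mathrm S_n^p)$.
\end{theorem}

The idea is that a function whose support has volume much smaller than $t^n$ vanishes on most of every ball of radius $t$. Far from $o$, Bishop's inequality then shows that a definite proportion of the geodesics leaving a point reach a zero of the function within distance $t$. We integrate along these geodesics. Near $o$ we use the weight $1/r$. All exponents $p$ are treated together, and the constant is explicit.

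The same estimate gives a complement, which is not needed for Theorem~\ref{main}.

\begin{theorem}\label{second}
Assume {\rm(QD)}, {\rm(VC)} and $(\mathrm S_n^2)$. Then $|\Omega|^{(n-1)/n}\le C|\partial\Omega|$ for every bounded open set $\Omega$ with smooth boundary. Hence $(\mathrm S_n^p)$ holds for all $1\le p<n$.
\end{theorem}

Thus in He's theorem (RCE) can be deleted, together with either one of (VC) and $(\mathrm H_p)$.

The devices we combine are classical. Step~1 below is the volume bound of Akutagawa \cite{Ak} and Carron \cite{Ca96}. Pairing Bishop's inequality with Liouville's theorem goes back to Croke's visibility argument \cite{Cr}. Comparing a set with balls of twice its volume is the idea of \cite{CS}. Step~4 is Maz'ya's truncation method, as in \cite{BCLS}. Using the Hardy term on a central ball whose radius depends on the level is taken from \cite{He}. No result of these papers is assumed.

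\section{Proof of Theorem \ref{main}}

\subsection*{Two textbook facts}
Let $m=\dim M$, let $\omega_m$ be the volume of the unit ball of $\mathbb R^m$, and let $dv$ be Lebesgue measure on $T_xM$. Let $h\ge0$ be a Borel function on $M$. We use the following facts; see \cite[Chapters III and VII]{Ch}.

\smallskip
\emph{Bishop's inequality.} If $\Ric\ge-(m-1)k^2$ on $B(x,t)$, with $k\ge0$, then at every $v\in T_xM$ with $|v|<t$ inside the tangent cut locus, the Jacobian of $\exp_x$ is at most $\bigl(\sinh(k|v|)/(k|v|)\bigr)^{m-1}\le e^{(m-1)kt}$. The images of these vectors cover $B(x,t)$ up to a null set.

If $r(x)\ge2t$, then $r>t$ on $B(x,t)$, so (QD) allows $k=\kappa/t$. With $A=e^{(m-1)\kappa}$, this gives
\begin{equation}\label{bishop}
\int_{B(x,t)}h(y)\,dy\le A\int_{|v|<t}h(\exp_xv)\,dv\qquad\text{whenever } r(x)\ge2t.
\end{equation}

\emph{Liouville's theorem.} On any complete manifold, the geodesic flow preserves the measure $dv\,dx$ on $TM$. It also preserves $|v|$, so for every $s\in\mathbb R$,
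\begin{equation}\label{liouville}
\int_M\int_{|v|<t}h(\exp_x sv)\,dv\,dx=\omega_mt^m\int_Mh(x)\,dx .
\end{equation}

A \emph{test function} will mean a compactly supported Lipschitz function. Such a function is a limit of $C_c^\infty$ functions, uniformly and in $W^{1,p}$ for $p<\infty$. By Fatou's lemma, $(\mathrm S_n^2)$ therefore holds for test functions. We write it as $\|u\|_{2n/(n-2)}^2\le S\|\nabla u\|_2^2$.

\subsection*{Step 1: balls are large}
Put $c=(2^nS)^{-n/2}$. We claim that
\begin{equation}\label{volume}
V(x,t)\ge ct^n\qquad\text{for all }x\in M,\ t>0.
\end{equation}
Applying $(\mathrm S_n^2)$ to $(t-d(x,\cdot))_+$ gives $(t/2)^2\,V(x,t/2)^{(n-2)/n}\le S\,V(x,t)$. In terms of $w(t)=V(x,t)/(ct^n)$, this reads
\[
w(t/2)\le w(t)^{\gamma},\qquad \gamma=\frac n{n-2}>1 .
\]
If $w(t)<1$, then $w(2^{-j}t)\le w(t)^{\gamma^j}$ tends to zero faster than any geometric sequence. This is impossible, since $V(x,s)\sim\omega_ms^m$ as $s\to0$. So \eqref{volume} holds.

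For each $t>0$ there is a point with $r(x)\ge2t$. At that point, \eqref{volume} and \eqref{bishop} with $h=1$ give $ct^n\le A\omega_mt^m$. Letting $t\to0$ and $t\to\infty$ shows that $m=n$.

\subsection*{Step 2: integrate along geodesics}
For $u\in C_c^\infty(M)$ and $v\in T_xM$ with $|v|<t$, the fundamental theorem of calculus and Jensen's inequality give
\[
|u(x)-u(\exp_xv)|^p\le t^p\int_0^1|\nabla u|^p(\exp_xsv)\,ds .
\]
Integrate in $v$ and $x$. Using \eqref{bishop} with $h=|u(x)-u(\cdot)|^p$ on the left and \eqref{liouville} on the right, we get
\begin{equation}\label{key}
\int_{\{r\ge2t\}}\int_{B(x,t)}|u(x)-u(y)|^p\,dy\,dx\le A\omega_n\,t^{n+p}\,\|\nabla u\|_p^p .
\end{equation}
By Fatou's lemma, \eqref{key} holds for all test functions.

\subsection*{Step 3: choose the radius}
Put $E(u)=\|\nabla u\|_p^p+\|u/r\|_p^p$. Given a test function $u\not\equiv0$, define $t$ by $|\{u\ne0\}|=ct^n/2$. By \eqref{volume}, every ball $B(x,t)$ contains a set of volume at least $ct^n/2$ on which $u=0$. The inner integral in \eqref{key} is therefore at least $|u(x)|^p\,ct^n/2$. This proves the first of the inequalities
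\[
\int_{\{r\ge2t\}}|u|^p\le\frac{2A\omega_n}{c}\,t^p\,\|\nabla u\|_p^p,
\qquad
\int_{\{r<2t\}}|u|^p\le(2t)^p\,\|u/r\|_p^p,
\]
and the second is immediate. Adding them gives, for every test function $u$,
\begin{equation}\label{FK}
\|u\|_p^p\le K\,|\{u\ne0\}|^{p/n}\,E(u),\qquad K=(2/c)^{p/n}\max\{2A\omega_n/c,\,2^p\}.
\end{equation}

\subsection*{Step 4: sum over levels}
Let $q=np/(n-p)$, so that $q=p+pq/n$. Let $f\in C_c^\infty(M)$ with $\|f\|_q=1$, and put
\[
u_k=\min\{(|f|-2^k)_+,\,2^k\},\qquad k\in\mathbb Z .
\]
Then $\sum_ku_k=|f|$, so $\sum_ku_k^p\le|f|^p$. Also $|\nabla u_k|=|\nabla f|\,\mathbf 1_{\{2^k<|f|<2^{k+1}\}}$ almost everywhere. Hence $\sum_kE(u_k)\le E(f)$.

We have $u_k=2^k$ on $\{|f|\ge2^{k+1}\}$, and $|\{u_k\ne0\}|\le2^{-kq}$ by Chebyshev's inequality. So \eqref{FK} gives
\[
2^{kp}\,|\{|f|\ge2^{k+1}\}|\le K\,2^{-kpq/n}E(u_k),
\quad\text{that is,}\quad
2^{kq}\,|\{|f|\ge2^{k+1}\}|\le K E(u_k).
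\]
Therefore
\[
1=\int_M|f|^q\le\sum_k2^{(k+2)q}\,|\{2^{k+1}\le|f|<2^{k+2}\}|\le4^qK\sum_kE(u_k)\le4^qK\,E(f).
\]
By homogeneity, $\|f\|_q^p\le4^qK\bigl(\|\nabla f\|_p^p+\|f/r\|_p^p\bigr)$ for all $f\in C_c^\infty(M)$. This proves Theorem~\ref{main}, and with it He's theorem. \qed

\begin{remark}
The hypothesis $(\mathrm S_n^2)$ was used only to obtain \eqref{volume}. So Theorem~\ref{main} holds for every $n>1$ if $(\mathrm S_n^2)$ is replaced by the volume bound $V(x,t)\ge ct^n$.
\end{remark}

\section{Proof of Theorem \ref{second}}

We keep the notation above. By Step~1, $n=\dim M$. For $R\ge1$ and $x\in\partial B(o,R)$, (VC) and \eqref{bishop} give $V(o,R)\le CV(x,R/2)\le CA\omega_n(R/2)^n$. The ratio $V(o,R)/R^n$ is also bounded for $R\le1$. So there is a constant $b$ with
\begin{equation}\label{upper}
V(o,R)\le bR^n\qquad\text{for all }R>0 .
\end{equation}

Let $\Omega$ be a nonempty bounded open set with smooth boundary, and put $P=|\partial\Omega|>0$. Define $t$ and $a$ by
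\[
t^{n-1}=2^{n+4}A\omega_nc^{-2}P,\qquad a=ct^n/2 .
\]
It suffices to prove that $|\Omega|\le Ct^n$ with $C$ independent of $\Omega$.

As $\varepsilon\to0$, the test functions $u_\varepsilon=(1-d(\cdot,\Omega)/\varepsilon)_+$ tend to $\mathbf 1_\Omega$ almost everywhere, and $\|\nabla u_\varepsilon\|_1\to P$. Apply \eqref{key} to them, with $p=1$ and radius $2t$. Fatou's lemma gives
\[
\int_{\Omega\cap\{r\ge4t\}}|B(x,2t)\setminus\Omega|\,dx\le A\omega_n(2t)^{n+1}P=\frac{a^2}2 .
\]
Hence the set
\[
G=\{x\in\Omega:\ r(x)\ge4t,\ |B(x,2t)\setminus\Omega|\ge a\}
\]
has volume at most $a/2$.

The function $\phi(z)=|B(z,t)\setminus\Omega|$ is continuous, because metric spheres are null sets. So $U=\{\phi<a\}$ is open. It is bounded, since \eqref{volume} gives $\phi(z)\ge2a$ whenever $B(z,t)$ misses $\Omega$.

We claim that $\partial U\subset B(o,5t)$. Suppose that $z\in\partial U$ and $r(z)\ge5t$. Then $\phi(z)=a$, so $|B(z,t)\cap\Omega|\ge a$ by \eqref{volume}. Every $x\in B(z,t)\cap\Omega$ satisfies $r(x)\ge4t$ and $B(x,2t)\supset B(z,t)$, and so lies in $G$. This contradicts $|G|\le a/2$.

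It follows that $\psi=\mathbf 1_U\cdot\min\{1,(r/t-5)_+\}$ vanishes near $\partial U$, and is therefore a test function. It equals $1$ on $U\setminus B(o,6t)$, and $|\nabla\psi|\le t^{-1}\mathbf 1_{B(o,6t)}$ almost everywhere. By $(\mathrm S_n^2)$ and \eqref{upper},
\[
|U\setminus B(o,6t)|^{(n-2)/n}\le6^nbS\,t^{n-2}.
\]
Finally, every point of $\Omega$ outside $U\cup B(o,6t)$ belongs to $G$. Thus
\[
|\Omega|\le V(o,6t)+|U\setminus B(o,6t)|+|G|\le\Bigl(6^nb+(6^nbS)^{n/(n-2)}+\frac c4\Bigr)t^n ,
\]
which is the isoperimetric inequality. The co-area formula gives $(\mathrm S_n^1)$ in the usual way. Applying $(\mathrm S_n^1)$ to $|f|^{p(n-1)/(n-p)}$ and using H\"older's inequality gives $(\mathrm S_n^p)$ for $1<p<n$. \qed

\end{document}
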